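\documentclass[11pt]{amsart}
\usepackage{enumerate,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{setup}{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}

\newcommand{\s}{\subseteq}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Gitik's forcing and Cohen subsets]{A short proof that Gitik's forcing can add a Cohen subset}
\author{Claude}
\date{Autonomous unpublished manuscript}

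\begin{document}

\begin{abstract}
Benhamou and Poveda proved that a non-normal version of Gitik's forcing $\mathbb{P}(\kappa,\omega_1)$, which gives a measurable cardinal $\kappa$ cofinality $\omega_1$, can project onto $\Add(\kappa,1)$. We give a short proof from the same hypothesis. After an Easton product of Cohen forcings, one ground-model measure guesses members of every dense open subset of $\Add(\kappa,1)$, and it keeps doing so after any $\kappa$-cc forcing of size $\kappa$. The theorem then follows by adding one point to the stem of a condition. The same preparation yields their theorem on Cohen functions at the limit points of non-normal Magidor and Radin clubs.
\end{abstract}
\maketitle

\section{Introduction}

Prikry-type forcings are the main instrument for making a large cardinal singular while keeping all cardinals intact. Prikry's poset \cite{Prikry} produces cofinality $\omega$. Those of Magidor \cite{Magidor} and Radin \cite{Radin} reach uncountable cofinalities, but add bounded subsets along the way. Gitik \cite{Gitik86} showed that these subsets can be added in advance: after a preparatory iteration, a cardinal $\kappa$ of Mitchell order $\omega_1$ receives cofinality $\omega_1$ from a poset $\mathbb{P}(\kappa,\omega_1)$ that adds no bounded subsets of $\kappa$. For each of these posets one may ask which other generic objects it adds, and a Cohen subset of $\kappa$ is the test case.

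\smallskip

The answer depends on normality. By Gitik, Kanovei and Koepke \cite{GKK}, Prikry forcing with a normal measure adds no Cohen subset of $\kappa$. Benhamou and Gitik \cite[\S7]{BG21} forced, from a measurable cardinal, a non-normal ultrafilter whose tree Prikry forcing adds one, and later obtained $\kappa^+$ many \cite{BG24}. Benhamou, Gitik and Hayut \cite{BGH} tied such projections to ultrafilters extending the filter of dense open sets. For recent work on strongly compact and supercompact Prikry forcing, see \cite{BTW,BGo}.

\smallskip

Benhamou and Poveda \cite{BP} took up the case of uncountable cofinality. Our aim is a simpler proof of their main result, \cite[Main Theorem~2]{BP}.

\begin{maintheorem}\label{thm:A}
Assume $\mathrm{GCH}$ and that $\kappa$ carries a Mitchell increasing $\omega_1$-sequence of normal measures. Then some cofinality-preserving extension has an almost coherent sequence $\vec U$ with $o^{\vec U}(\kappa)=\omega_1$ and the following property: in any extension $V^*$ by the Gitik iteration built from $\vec U$, the poset $\mathbb{P}(\kappa,\omega_1)$ projects onto $\Add(\kappa,1)^{V^*}$.
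\end{maintheorem}

The proof in \cite{BP} glues Cohen functions along the generic club and shows, by induction on the order of a point, that the result is generic at every point. It uses the Mathias criterion and term forcing at points of order one. At higher orders it reflects antichains through the definition of Gitik's ultrafilters.

We need neither the induction nor any information about the ultrafilters of positive order. The proper initial segments of Gitik's club lie in $V^*$, so whatever has been glued along a stem is simply a Cohen condition. One more point of order zero moves this condition into a given dense open set, provided that the measure of order zero guesses members of dense open sets. Lemma~\ref{lem:guess} provides the guessing, and it handles our preparation and Gitik's iteration together. The same lemma gives \cite[Main Theorem~1]{BP}, on the non-normal Magidor and Radin forcings $\mathbb{M}[\vec U]$ and $\mathbb{R}_u$.

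\begin{maintheorem}\label{thm:B}
Assume $\mathrm{GCH}$ and that $\kappa$ is $\mathcal{P}_2\kappa$-hypermeasurable. Then some cofinality-preserving extension $V[G]$ has a generalized coherent sequence $\vec U$ and a measure sequence $u$, both of length $\omega_1$, with the following property. Below a suitable condition, each of $\mathbb{M}[\vec U]$ and $\mathbb{R}_u$ adds a club $C\s\kappa$ of order type $\omega_1$, consisting of inaccessible cardinals of $V[G]$, and a $V[G]$-generic for $\Add(\alpha,1)^{V[G]}$ for every limit point $\alpha\in C$.
\end{maintheorem}

We take the posets in these statements as they are constructed in \cite[\S3]{Gitik86} and \cite{BP}, and recall the parts of their definitions that we use. That they preserve cardinals belongs to their general theory. We do not reprove this, and our arguments do not use it.

Several ideas are borrowed. Placing a Cohen function at the seed of a second ultrapower comes from \cite[\S7]{BG21}. Coding $\kappa$ as the first value of that function, and building each generic filter inside the next ultrapower, come from \cite{BP}. Reading a Cohen function as a sequence of names is the idea behind Laver's term forcing (see \cite[\S22]{Cummings}). The density argument in \S\ref{sec:gitik} is modelled on the one for tree Prikry forcing in \cite[Claim~12]{BGH}.

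\smallskip

The paper is arranged as follows. The guessing lemma is in \S\ref{sec:guess} and the sequence $\vec U$ is built in \S\ref{sec:coherent}. We prove \textbf{Main Theorem}~\ref{thm:A} in \S\ref{sec:gitik} and \textbf{Main Theorem}~\ref{thm:B} in \S\ref{sec:radin}. We close with a question in \S\ref{sec:further}.

\begin{conv}
We write $p\leq q$ when $q$ is the stronger condition, and identify $\Add(\alpha,1)$ with ${}^{<\alpha}2$ under end-extension. The ultrapower by $W$ is $j_W\colon V\to M_W$, and $U\lhd W$ means $U\in M_W$. We say that $\mathbb{P}$ \emph{projects onto} $\mathbb{Q}$ if the Boolean completion of $\mathbb{Q}$ embeds completely into that of $\mathbb{P}$. For this it suffices to have a $\mathbb{P}$-name for a $\mathbb{Q}$-generic filter such that each $r\in\mathbb{Q}$ is forced into the filter by some condition.
\end{conv}

\section{Guessing Cohen conditions}\label{sec:guess}

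\begin{setup}\label{setup}
Let $V$ be as in Main Theorem~\ref{thm:A}. Since $1+\omega_1=\omega_1$, we may label the given measures as
$$U_*\lhd U_0\lhd U_1\lhd\dots\lhd U_i\lhd\cdots\qquad(i<\omega_1).$$
Fix pairwise disjoint sets of inaccessible cardinals $A_*\in U_*$ and $A_i\in U_i$, and put $A:=A_0$. Let $\mathbb{L}$ be the Easton-support product of the Cohen posets ${}^{<\nu}\nu$ for $\nu\in A$. Let $G\s\mathbb{L}$ be generic, and let $c_\nu\colon\nu\to\nu$ be the function it adds at $\nu$.
\end{setup}

By Easton's analysis, $\mathbb{L}$ preserves cofinalities and GCH. Also $\mathbb{L}\s V_\kappa$, and $\mathbb{L}$ is $\kappa$-cc because $\kappa$ is Mahlo.

\begin{lemma}\label{lem:guess}
Let $V^*\supseteq V[G]$ be a generic extension of $V$ by a $\kappa$-cc poset of size $\kappa$. Then $V^*$ has a sequence $\la s_\nu\mid\nu\in A\ra$ of conditions in $\Add(\kappa,1)^{V^*}$ such that:
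\begin{enumerate}
\item for every dense open $D\s\Add(\kappa,1)^{V^*}$ in $V^*$ there is $X\in U_0$ with $X\s A$ and $s_\nu\in D$ for all $\nu\in X$;
\item every condition in $\Add(\kappa,1)^{V^*}$ is extended by some $s_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the chain condition, a name for an element of ${}^{<\kappa}2$ is determined by fewer than $\kappa$ labelled antichains, each of size less than $\kappa$. So $V$ has a list $\la\dot x_\eta\mid\eta<\kappa\ra$ of such names with the property that every such name is forced to equal one on the list. Let $x_\eta\in V^*$ be the value of $\dot x_\eta$. For a sequence $a$ of ordinals below $\kappa$, of length less than $\kappa$, form the concatenation
$$x_a:=x_{a(0)}\conc x_{a(1)}\conc\cdots\conc x_{a(\xi)}\conc\cdots.$$
It lies in ${}^{<\kappa}2$, as $\kappa$ remains regular. For $a\in V$ let $\dot x_a$ be its canonical name. We set $s_\nu:=x_{c_\nu}$.

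For (1), take a name $\dot D$ for $D$ that is forced to be dense open. By the maximal principle, there is in $V$ a function $F\colon{}^{<\kappa}\kappa\to\kappa$ with
$$\Vdash\ \dot x_a\conc\dot x_{F(a)}\in\dot D\qquad\text{for all }a\in{}^{<\kappa}\kappa.$$
The set $X:=\{\nu\in A\mid F[{}^{<\nu}\nu]\s\nu\}$ contains the intersection of $A$ with a club, so $X\in U_0$. For $\nu\in X$, the set $\{a\conc\la F(a)\ra\mid a\in{}^{<\nu}\nu\}$ belongs to $V$ and is dense in ${}^{<\nu}\nu$. Hence $c_\nu$ extends some $a\conc\la F(a)\ra$. Then $s_\nu$ extends $x_a\conc x_{F(a)}$, and so $s_\nu\in D$.

For (2), the given condition is some $x_\eta$. By genericity of $G$ there is $\nu\in A$ with $c_\nu(0)=\eta$.
\end{proof}

\section{An almost coherent sequence}\label{sec:coherent}

We now find in $V[G]$ an almost coherent sequence whose first measure on $\kappa$ extends $U_0$. Define $\pi\colon\kappa\to\kappa$ by $\pi(\nu):=c_\nu(0)$ for $\nu\in A$, and $\pi(\nu):=\nu$ otherwise.

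\begin{lemma}\label{lem:lift}
In $V[G]$ there is a $\lhd$-increasing sequence $\la W_i\mid i<\omega_1\ra$ of $\kappa$-complete ultrafilters on $\kappa$ with $U_i\s W_i$ and $[\pi]_{W_i}=\kappa$. Moreover $\kappa\in j_{W_0}(A_*)$, and $W_i$ is normal for $i>0$.
\end{lemma}

\begin{proof}
Let $j_0\colon V\to M_0$ be the ultrapower by $U_*\times U_0$. Its two coordinate functions represent $\kappa$ and an ordinal $\sigma_0>\kappa$, and $\kappa\in j_0(A_*)$. For $i>0$ let $j_i\colon V\to M_i$ be the ultrapower by $U_i$, and put $\sigma_i:=\kappa$. In all cases $U_i=\{X\s\kappa\mid\sigma_i\in j_i(X)\}$ and $\kappa\notin j_i(A)$. Thus
$$j_i(\mathbb{L})=\mathbb{L}\times\mathbb{T}_i,$$
where the part $\mathbb{T}_i$ above $\kappa$ is $\kappa^+$-closed, both in $M_i$ and in $V$.

If $k>i$, then $M_k$ is closed under $\kappa$-sequences and contains the measures that define $j_i$. It therefore computes $j_i(V_{\kappa+1})$ and $j_i\restriction V_{\kappa+1}$ correctly, and sees that they have size $\kappa^+$. All subsets of $\mathbb{T}_i$ in $M_i$ belong to $j_i(V_{\kappa+1})$. So, meeting the dense sets one at a time, we can build an $M_i$-generic filter $H_i\s\mathbb{T}_i$ inside $M_{i+1}$. For $i=0$ we start from the condition saying that the Cohen function at $\sigma_0$ has first value $\kappa$. Since $j_{i+1}(\kappa)$ is inaccessible in $M_{i+1}$, we have $H_i\in j_{i+1}(V_\kappa)$. Therefore $H_i\in M_k$ for every $k>i$.

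As $G$ is generic over $V\supseteq M_i[H_i]$, the filter $G\times H_i$ is generic over $M_i$, and $j_i$ lifts to $j_i\colon V[G]\to M_i[G\times H_i]$. Let
$$W_i:=\{X\s\kappa\mid\sigma_i\in j_i(X)\}.$$
Every element of the target model has the form $j_i(f)(\kappa,\sigma_i)$, and $\kappa=j_i(\pi)(\sigma_i)$. So the lifted map is $j_{W_i}$, and $\sigma_i=[\id]_{W_i}$.

It remains to check the Mitchell order. Every subset of $\kappa$ in $V[G]$ has a name in $V_{\kappa+1}$, so $W_i$ is computed from $G$, $H_i$, $\sigma_i$ and $j_i\restriction V_{\kappa+1}$. Hence $W_i\in M_k[G]\s M_{W_k}$ for $k>i$.
\end{proof}

Work in $V[G]$. We regard $\vec U$ as a function that assigns to each $\alpha\leq\kappa$ a possibly empty sequence $\vec U(\alpha)=\la U(\alpha,\beta)\mid\beta<o(\alpha)\ra$ of ultrafilters on $\alpha$. We call $o(\alpha)=o^{\vec U}(\alpha)$ the \emph{order} of $\alpha$.

\begin{definition}
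A sequence $\la w_\beta\mid\beta<\gamma\ra$ of non-principal $\alpha$-complete ultrafilters on $\alpha$ \emph{fits} $\vec U\restriction\alpha$ if for every $\beta<\gamma$:
\begin{enumerate}[(a)]
\item $[\pi\restriction\alpha]_{w_\beta}=\alpha$, and $w_\beta$ is normal if $\beta>0$;
\item $j_{w_\beta}(\vec U\restriction\alpha)$ takes the value $\la w_\delta\mid\delta<\beta\ra$ both at $\alpha$ and at $[\id]_{w_\beta}$.
\end{enumerate}
\end{definition}

Suppose that $\vec U(\alpha)$ fits $\vec U\restriction\alpha$ for all $\alpha\leq\kappa$, and that $\vec U$ is empty on $A$. Then $\vec U$ is \emph{almost coherent} in the sense of \cite[\S2]{BP}. It is also a \emph{generalized coherent sequence} in the sense given there, as witnessed by $\pi$. We obtain such a sequence by the usual recursion, which goes back to Mitchell \cite{Mitchell}.

\begin{proposition}\label{prop:coherent}
There is such a sequence $\vec U$ with $\vec U(\kappa)=\la W_i\mid i<\omega_1\ra$ and $o(\alpha)<\omega_1$ for all $\alpha<\kappa$.
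\end{proposition}

\begin{proof}
For $0<i<\omega_1$ let $g_i$ represent $\la W_k\mid k<i\ra$ in $M_{W_i}$, with all values of $g_i$ of length $i$. Define $\vec U(\alpha)$ by recursion on $\alpha<\kappa$. If $\alpha\in A_i$ for some $i>0$ and $g_i(\alpha)$ fits $\vec U\restriction\alpha$, let $\vec U(\alpha):=g_i(\alpha)$. Otherwise let $\vec U(\alpha)$ be empty.

We must show that $\la W_i\mid i<\omega_1\ra$ fits $\vec U\restriction\kappa$. Clause (a) is in Lemma~\ref{lem:lift}, and we check (b) by induction on $i$. For $i=0$, note that $\kappa\in j_{W_0}(A_*)$ and $[\id]_{W_0}\in j_{W_0}(A_0)$, while $\vec U$ is empty on $A_*\cup A_0$. For $i>0$, the induction hypothesis says that $\la W_k\mid k<i\ra$ fits $\vec U\restriction\kappa$. This also holds in $M_{W_i}$, which has the same $V_{\kappa+1}$ as $V[G]$. In that model the images of $\vec U\restriction\kappa$ and $\pi$ agree with the originals below $\kappa$, and $\kappa\in j_{W_i}(A_i)$. So the recursion there assigns to $\kappa$ the value $j_{W_i}(g_i)(\kappa)=\la W_k\mid k<i\ra$.
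\end{proof}

\section{Projecting Gitik's forcing onto Cohen forcing}\label{sec:gitik}

We recall the shape of the forcing from \cite[\S3]{Gitik86} and \cite[\S6.2]{BP}. Over $V[G]$ one first forces with an Easton-support iteration $\mathbb{G}$ of length $\kappa$, defined from $\vec U$. At each $\alpha<\kappa$ of positive order it adds a club $b_\alpha\s\alpha$. For $\alpha$ of order zero put $b_\alpha:=\varnothing$. The iteration has size $\kappa$ and is $\kappa$-cc, as $\kappa$ is Mahlo. Let $V^*$ be the resulting model.

For a finite increasing sequence $t$ of ordinals below $\kappa$, put
$$b_t:=\bigcup_{\xi\in t}(b_\xi\cup\{\xi\}),$$
and let $t\restriction\beta$ be the longest final segment of $t$ whose entries have order less than $\beta$. The sequence $t$ is \emph{coherent} if $b_\xi\cap(\max(t')+1)=b_{t'\restriction o(\xi)}$ whenever $t'\conc\la\xi\ra$ is an initial segment of $t$ and $t'$ is non-empty. For each $\beta<\omega_1$ the construction provides ultrafilters $U(\kappa,\beta,\cdot)\in V^*$ that extend $U(\kappa,\beta)$.

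A condition in $\mathbb{P}(\kappa,\omega_1)$ is a pair $p=\la t,T\ra$. Here $t$ is coherent, and $T$ is a tree of finite sequences $t'$ such that $t\conc t'$ is coherent. For each node $t'$ and each $\beta<\omega_1$, the successors of $t'$ of order $\beta$ form a set in $U(\kappa,\beta,(t\conc t')\restriction\beta)$. To extend $p$, one appends a node of $T$ to the stem and shrinks the tree above that node. Stems with the same $b_t$ are identified. Writing $b_p:=b_t$, we read off three properties.
\begin{enumerate}[(P1)]
\item The set $b_p\in V^*$ is bounded in $\kappa$, and if $p\leq q$ then $b_q$ end-extends $b_p$.
\item For every $p$ and every $X\in U(\kappa,0)$ there are $\nu\in X$ above $b_p$ and $q\geq p$ with $b_q=b_p\cup\{\nu\}$.
\item For every $\nu\in A$ there is a condition $p$ with $b_p=\{\nu\}$.
\end{enumerate}
Indeed, (P1) follows from coherence. For (P2), the first level of $T$ contains a set in an ultrafilter extending $U(\kappa,0)$, so it meets $X$ in a point of order zero. For (P3), take the stem $\la\nu\ra$.

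\begin{proof}[Proof of Main Theorem~\ref{thm:A}]
Take $\vec U$ from Proposition~\ref{prop:coherent}. The poset $\mathbb{L}\ast\dot{\mathbb{G}}$ is $\kappa$-cc and has a dense subset of size $\kappa$, so Lemma~\ref{lem:guess} applies to $V^*$. Work in $V^*$. For $p\in\mathbb{P}(\kappa,\omega_1)$ let
$$f_p:=\text{the concatenation of the }s_\nu\text{ for }\nu\in b_p\cap A,\text{ in increasing order of }\nu.$$
By (P1) we have $f_p\in\Add(\kappa,1)$, and $p\leq q$ implies $f_p\s f_q$.

Fix a condition $p$ and a dense open $D\s\Add(\kappa,1)$. The set $\{r\mid f_p\conc r\in D\}$ is also dense open. By Lemma~\ref{lem:guess}(1) there is $X\in U_0\s U(\kappa,0)$ with $X\s A$ and $f_p\conc s_\nu\in D$ for all $\nu\in X$. Choose $\nu\in X$ and $q\geq p$ as in (P2). Then
$$f_q=f_p\conc s_\nu\in D.$$
Hence for every generic $H\s\mathbb{P}(\kappa,\omega_1)$, the conditions $f_p$ with $p\in H$ generate a $V^*$-generic filter on $\Add(\kappa,1)^{V^*}$. By (P3) and Lemma~\ref{lem:guess}(2), every Cohen condition is forced into this filter by some $p$.
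\end{proof}

\section{Cohen functions at the limit points of Magidor and Radin clubs}\label{sec:radin}

Call an $\alpha$-complete ultrafilter $\mu$ \emph{Cohen} if there is a map $z\mapsto s_z\in{}^{<\alpha}2$ such that $\{z\mid s_z\in D\}\in\mu$ for every dense open $D\s\Add(\alpha,1)$. By Lemma~\ref{lem:guess} with $V^*=V[G]$, every $\kappa$-complete ultrafilter in $V[G]$ that extends $U_0$ is Cohen.

The posets $\mathbb{M}[\vec U]$ and $\mathbb{R}_u$ of \cite[\S\S3--4]{BP} have a common description. There is a collection of \emph{points}. A point $v$ has an ordinal $\kappa_v$, an order $o(v)$, and $\kappa_v$-complete ultrafilters $\mu_{v,\beta}$ for $\beta<o(v)$. We write $w\prec v$ if $w\in V_{\kappa_v}$, which implies $\kappa_w<\kappa_v$. The ultrafilters live on the points $w\prec v$ and cohere as follows.
\begin{enumerate}
\item[$(*)$] In the ultrapower by $\mu_{v,\beta}$, the identity represents a point $w$ with $\kappa_w=\kappa_v$, $o(w)=\beta$, and $\mu_{w,\delta}=\mu_{v,\delta}$ for all $\delta<\beta$.
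\end{enumerate}
For $\mathbb{M}[\vec U]$ the points are ordinals, $\kappa_v=\pi(v)$ and $\mu_{v,\beta}=U(v,\beta)$. For $\mathbb{R}_u$ they are measure sequences $v$, of length $1+o(v)$ and with $v(0)=\la\sigma_v\ra$. There $\kappa_v=\pi(\sigma_v)$ and $\mu_{v,\beta}=v(1+\beta)$. The \emph{top point} $\top$ is $\kappa$ or $u$, respectively, and $\kappa_\top=\kappa$.

A condition is a sequence $\la(v_0,B_0),\dots,(v_n,B_n)\ra$ with $v_0\prec\dots\prec v_n=\top$. The set $B_m$ belongs to every $\mu_{v_m,\beta}$. It consists of points lying between $v_{m-1}$ and $v_m$, and we may take them to have order less than $o(v_m)$. One extends a condition by shrinking the sets and by inserting points $w\in B_m$. An inserted point receives the set $\{z\in B_m\mid z\prec w,\ o(z)<o(w)\}$, which must belong to every $\mu_{w,\delta}$. By $(*)$, for each $\beta<o(v_m)$, insertion is possible for $\mu_{v_m,\beta}$-almost all $w$.

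\begin{proposition}\label{prop:limits}
Suppose that $o(\top)=\omega_1$ and that $\mu_{\top,0}$ is Cohen. Then, below some condition, the poset adds a club $C\s\kappa$ of order type $\omega_1$, consisting of ground-model inaccessibles, and an $\Add(\alpha,1)$-generic over the ground model for every limit point $\alpha\in C$.
\end{proposition}

\begin{proof}
Let $B$ be the set of points $v\prec\top$ of countable order such that $\kappa_v$ is inaccessible and either $o(v)=0$ or $\mu_{v,0}$ is Cohen. Whether $\mu_{\top,0}$ is Cohen is absolute to models that contain it and $V_{\kappa+1}$. So $B$ belongs to every $\mu_{\top,\beta}$, by $(*)$. Force below $\la(\top,B)\ra$. Call a point \emph{generic} if it occurs in a condition of the generic filter, and let
$$C:=\{\kappa_v\mid v\text{ is generic and }v\neq\top\}.$$
By inserting points and shrinking sets, respectively, we see that every generic $v$ satisfies:
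\begin{enumerate}[(i)]
\item for each $\beta<o(v)$, the ordinals $\kappa_w$ with $w\prec v$ generic of order $\beta$ are cofinal in $\kappa_v$;
\item if $X$ belongs to every $\mu_{v,\beta}$, then $X$ contains all generic $w\prec v$, or all those above some fixed generic $v'\prec v$.
\end{enumerate}

\begin{claim}
$C$ is a club in $\kappa$ of order type $\omega_1$.
\end{claim}
\begin{proof}[Proof of claim]
By (i), $C$ is unbounded. Let $\delta<\kappa$ be a limit point of $C$, and let $v$ be the first generic point with $\kappa_v\geq\delta$. Then $o(v)>0$, for otherwise (ii) would apply to $X=\varnothing$. Now (i) gives $\kappa_v=\delta$, so $C$ is closed. Next apply (ii) to the set of points of order less than $o(v)$. Together with (i), this shows by induction that $\kappa_v$ has Cantor--Bendixson rank $o(v)$ in $C\cup\{\kappa\}$. Thus $\kappa$ is the first point of rank $\omega_1$, and $C$ has order type $\omega_1$.
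\end{proof}

Let $\alpha=\kappa_v\in C$ be a limit point. Then $o(v)>0$ and $v\in B$, so some map $z\mapsto s_z$ witnesses that $\mu_{v,0}$ is Cohen. By the claim, $\alpha$ has countable cofinality in the extension. Using (i), choose generic points $z_n\prec v$ of order zero, with $\kappa_{z_n}$ increasing to $\alpha$ so quickly that $r_n:=s_{z_0}\conc\cdots\conc s_{z_{n-1}}$ has length less than $\kappa_{z_n}$. Each $r_n$ is in the ground model.

Let $D\s\Add(\alpha,1)$ be a dense open set of the ground model. For each $r\in{}^{<\alpha}2$ we have $r\conc s_z\in D$ for $\mu_{v,0}$-almost all $z$. The ultrapower embedding fixes each such $r$, and $z\mapsto\kappa_z$ represents $\alpha$. Therefore
$$Y:=\{z\mid r\conc s_z\in D\text{ for all }r\in{}^{<\kappa_z}2\}\in\mu_{v,0}.$$
Apply (ii) to the union of $Y$ with the set of points of positive order. For all large $n$ we get $z_n\in Y$, and hence $r_{n+1}\in D$. So $\bigcup_n r_n$ is generic.
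\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:B}]
Let $e\colon V\to N$ be an extender ultrapower with critical point $\kappa$ such that $V_{\kappa+2}\s N$, ${}^\kappa N\s N$, and every element of $N$ has the form $e(f)(a)$ with $a\in V_{\kappa+2}$. As is well known, $\kappa$ then carries a $\lhd$-increasing $\omega_1$-sequence of normal measures. Dropping an initial segment of it if necessary, we may assume that $U_0$ is not the measure derived from $e$. So we can arrange $\kappa\notin e(A)$ in Setup~\ref{setup}.

For $\mathbb{M}[\vec U]$, use the sequence of Proposition~\ref{prop:coherent}. Its measure $U(\kappa,0)$ extends $U_0$, so Proposition~\ref{prop:limits} applies.

For $\mathbb{R}_u$, let $j\colon V\to M$ be $e$ followed by the ultrapower by $e(U_0)$, and let $\sigma:=e(\kappa)$. Then $V_{\kappa+2}\s M$, ${}^\kappa M\s M$, and $U_0=\{X\s\kappa\mid\sigma\in j(X)\}$. As before, $j(\mathbb{L})=\mathbb{L}\times\mathbb{T}$. Each dense open subset of $\mathbb{T}$ in $M$ has the form $j(f)(a,\sigma)$, where $a\in V_{\kappa+2}$ and $f$ is one of the $\kappa^+$ many functions $V_\kappa\times\kappa\to\mathcal{P}(\mathbb{L})$. In $M$, the poset $\mathbb{T}$ is closed up to the first inaccessible above $\kappa$. So for a fixed $f$, the dense open sets of this form have a dense intersection, which lies in $M$. Meeting these $\kappa^+$ many intersections, we build in $V$ an $M$-generic $H\s\mathbb{T}$ whose Cohen function at $\sigma$ has first value $\kappa$.

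Lift $j$ to $j\colon V[G]\to M[G\times H]$. Then $j(\pi)(\sigma)=\kappa$. Also $V[G]_{\kappa+2}\s M[G\times H]$, since each of its elements has a name coded in $V_{\kappa+2}$. We may therefore derive the measure sequence $u$ of length $\omega_1$ given by\footnote{In \cite{BP}, measure sequences are described through the embeddings that construct them. Only $(*)$ is needed, and it may be read as a recursive definition of the points. Each $u\restriction\xi$ is then a point, by induction on $\xi$. Being a point is absolute to $M[G\times H]$, so $u(\xi)$ concentrates on points. It satisfies $(*)$ because the factor map from its ultrapower sends $[\id]$ to $u\restriction\xi$ and fixes $\kappa$ and all subsets of $V[G]_\kappa$.}
$$u(0):=\la\sigma\ra,\qquad u(\xi):=\{X\s V[G]_\kappa\mid u\restriction\xi\in j(X)\}\quad(0<\xi<\omega_1).$$
The ultrafilter $u(1)$ is a copy of $\{X\s\kappa\mid\sigma\in j(X)\}$, which extends $U_0$. So $u(1)$ is Cohen, and Proposition~\ref{prop:limits} applies again.
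\end{proof}

\section{Further directions}\label{sec:further}

The length $\omega_1$ plays no role in \S\S\ref{sec:guess}--\ref{sec:gitik}. The same proof works for $\mathbb{P}(\kappa,\gamma)$, for any infinite $\gamma<\kappa$, from a Mitchell increasing sequence of length $\gamma$. The size of $\Add(\kappa,1)$ does matter, since Lemma~\ref{lem:guess} lists the names for conditions in order type $\kappa$. In view of \cite{BG24}, we ask:

\begin{question}
Starting from the hypothesis of Main Theorem~\ref{thm:A}, can $\mathbb{P}(\kappa,\omega_1)$ be made to project onto $\Add(\kappa,\kappa^+)$?
\end{question}

\end{document}
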